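# Braidings of Tambara–Yamagami categories from a single crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Siehler's classification of the braidings and twists on Tambara–Yamagami categories, over an integral domain as in the original. The original proof solves sixteen families of hexagon equations in four unknown functions. We show that a braiding is the same thing as one invertible diagonal matrix $D$ for which $F^{-1}DFDF^{-1}$ and its mirror image are diagonal with first entry $1$, where $F$ is the Fourier matrix. The classification is then read off from a single matrix entry.

## 1. Introduction

### The setting

Let $R$ be an integral domain and $G$ a finite abelian group with identity $e$. Let $\chi\colon G\times G\to R^\times$ be a nondegenerate symmetric bicharacter, and let $\tau\in R$ satisfy $\tau^2|G|=1$.

The Tambara–Yamagami category $\mathcal C=\mathcal C(G,\chi,\tau)$ is an $R$-linear monoidal category whose objects are finite direct sums of simple objects $a\in G$ and $m$. Each simple object has endomorphism ring $R$, and there are no nonzero maps between distinct simple objects. The object $e$ is a strict unit, and
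$$a\otimes b=ab,\qquad a\otimes m=m\otimes a=m,\qquad m\otimes m=\bigoplus_{a\in G}a .$$
By [TY, Theorem 3.2], these are the near-group categories considered in [Si]. Like the earlier proofs, we start from this description.

Both $(m\otimes m)\otimes m=\bigoplus_a a\otimes m$ and $m\otimes(m\otimes m)=\bigoplus_a m\otimes a$ are sums of copies of $m$ indexed by $G$. Maps between them are therefore $G\times G$ matrices. The associator from the first to the second, and its inverse, are
$$F=\big(\tau\chi(a,b)^{-1}\big)_{a,b},\qquad F^{-1}=\big(\tau\chi(a,b)\big)_{a,b}.$$
This is the only associator whose value enters our proof.

A *twist* for a braiding $c$ is a natural automorphism $\theta$ of the identity functor satisfying the balancing axiom
$$\theta_{X\otimes Y}=c_{Y,X}\,c_{X,Y}\,(\theta_X\otimes\theta_Y).$$
As in [Si, §3.5], two braidings are *equivalent* if they differ by a change of basis, that is, by a linear monoidal autoequivalence fixing every simple object. Autoequivalences that permute simple objects are treated in §7.

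### The theorem

**Theorem 1** (Siehler [Si, Theorem 1.2]). *Suppose that $R$ contains a root of unity of order $8|G|$.*

1. *$\mathcal C$ admits a braiding if and only if $G$ is an elementary abelian $2$-group.*
2. *If $G$ is elementary abelian of order $2^n$, the equivalence classes of braidings are in bijection with the tuples $(\delta_1,\dots,\delta_n,\epsilon)\in\{\pm1\}^{n+1}$.*
3. *Each braiding has exactly two twists.*

We deduce it from the following explicit form, which needs no roots of unity. Write $p_a\in\operatorname{End}(m\otimes m)$ for the projection onto the summand $a$.

**Theorem 2.** *If $\mathcal C$ has a braiding, then $G$ is an elementary abelian $2$-group. For such $G$, the braidings are in bijection with the pairs consisting of a function $q\colon G\to R^\times$ and a unit $\alpha\in R^\times$ such that*
$$q(ab)=q(a)\,q(b)\,\chi(a,b),\tag{1}$$
$$\alpha^2=\tau\sum_{a\in G}q(a).\tag{2}$$
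*The braiding attached to $(q,\alpha)$ has $c_{m,m}=\alpha\sum_a q(a)^{-1}p_a$ and $c_{a,m}=c_{m,a}=q(a)$.*

### Previous proofs

Siehler [Si] takes $c_{a,b}$, $c_{a,m}$, $c_{m,a}$ and $c_{m,m}$ as unknowns. The two hexagon axioms on eight types of triples give sixteen families of equations, which he reduces to ten and solves.

The most conceptual proof I know is due to Galindo [Ga, §4], who states the result in the form of Theorem 2. He classifies in turn the relative braidings of the pointed part, the relevant $\mathbb Z/2$-actions, and the $\mathbb Z/2$-crossed braidings. This gives more than Theorem 1. It still solves hexagons type by type, and it quotes results on autoequivalences and group actions.

Davydov and Runkel [DR] recover the braidings from a general Hopf-algebraic construction. Green, Jiang and Sanford [GJS] extend Siehler's method to non-split real categories. Cao and Tubbenhauer [CT, §8] extend his classification to a semigroup setting. These works also specify the braiding separately on each type of pair of objects.

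### What is new

The contribution is the proof, and specifically Lemma 4. It reduces the whole problem to the triple $(m,m,m)$, with $c_{m,m}$ as the only unknown. I have not found this reduction in the literature on Tambara–Yamagami categories.

| | Proof in [Si] | This proof |
|---|---|---|
| Unknown functions | four | one |
| Associators evaluated | eight types | $F$ only |
| Conditions for a braiding | sixteen families | one matrix condition and its mirror image |
| Conditions for a twist | three families | one scalar equation |

The strategy of defining a crossing on a generating object and sliding it past generating morphisms is borrowed from skein theory [Ka, MPS, BS]. The equation $DFD=FLF$ in §4 is Siehler's $(m,m,m)$ hexagon, and completing the square in it is also a step of his proof. The Gauss sum evaluation in §5 is classical; compare [Br].

The outside facts we use are Mac Lane's coherence theorem, orthogonality of characters, and one standard identity for full twists in braid groups.

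## 2. Generators

Let $\mathcal P$ be the category whose objects are the formal tensor powers $m^k$, $k\ge0$, and whose morphisms are those of $\mathcal C$. By coherence we treat $\mathcal P$ as strict, restoring $F$ when we write matrices. Let $\cup\colon e\to m^2$ and $\cap\colon m^2\to e$ be the inclusion and projection of the summand $e$, so that $\cup\circ\cap=p_e$.

**Lemma 3.** *Every morphism of $\mathcal P$ is obtained from identities, the $p_a$, $\cup$ and $\cap$ by composition, tensor product and linear combination.*

*Proof.* Call such morphisms *generated*. On $(m\otimes m)\otimes m$, the map $p_a\otimes1$ is the diagonal matrix unit $E_a$. The map $1\otimes p_e$ is $F^{-1}E_eF$, all of whose entries equal $\tau^2$. Hence
$$(p_a\otimes1)(1\otimes p_e)(p_a\otimes 1)=\tau^2\,(p_a\otimes1).$$
Summing over $a$ gives
$$\mathrm{id}_{m^3}=|G|\sum_a\big[(p_a\otimes1)(1\otimes\cup)\big]\circ\big[(1\otimes\cap)(p_a\otimes1)\big].$$
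So for $k\ge3$, the identity of $m^k$ is a sum of composites $m^k\to m^{k-2}\to m^k$ of generated morphisms.

Now let $f\colon m^k\to m^l$, and use induction on $k+l$. If $k\ge3$ or $l\ge3$, compose $f$ with this expression for the identity of its source or target. This writes $f$ in terms of generated morphisms and morphisms with smaller $k+l$. If $k,l\le2$, the fusion rules show that $\operatorname{Hom}(m^k,m^l)$ is zero or is spanned by an identity, by $\cup$, by $\cap$, or by the $p_a$. ∎

Every object of $\mathcal C$ is a summand of a direct sum of powers of $m$. Consequently **braidings and twists on $\mathcal P$ extend uniquely to $\mathcal C$**.

Indeed, let $S,T$ be additive functors on $\mathcal C$, and let $\eta\colon S\to T$ be a natural transformation defined on $\mathcal P$. Write $\mathrm{id}_X=\sum_j u_jv_j$ with $v_j\colon X\to m^{k_j}$ and $u_j\colon m^{k_j}\to X$. Then $\eta_X=\sum_jT(u_j)\,\eta_{m^{k_j}}\,S(v_j)$ is the unique natural extension. The same applies in several variables, one at a time. By uniqueness, invertibility and the hexagon and balancing axioms pass from $\mathcal P$ to $\mathcal C$.

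## 3. A braiding is a single crossing

Let $\sigma=\sum_a s(a)p_a$, with $s(a)\in R^\times$, be any automorphism of $m^2$. Put $D=\operatorname{diag}(s(a))$. The two maps
$$(1\otimes\sigma)(\sigma\otimes1)\colon\ m\otimes(m\otimes m)\to(m\otimes m)\otimes m,$$
$$(\sigma\otimes1)(1\otimes\sigma)\colon\ (m\otimes m)\otimes m\to m\otimes(m\otimes m)$$
have matrices, respectively,
$$L=F^{-1}DFDF^{-1},\qquad M=FDF^{-1}DF .$$

**Lemma 4.** *There is a braiding with $c_{m,m}=\sigma$ if and only if $L$ and $M$ are diagonal and $L_{e,e}=M_{e,e}=1$. This braiding is unique, and it has $c_{m,a}=L_{a,a}$ and $c_{a,m}=M_{a,a}$.*

*Proof.* Let $c_{k,l}\colon m^k\otimes m^l\to m^l\otimes m^k$ be the grid of $kl$ crossings $\sigma$ that carries $k$ strands across $l$ strands. Precisely, for $1\le i\le k$ and $1\le j\le l$, crossing $(i,j)$ acts on the tensor factors $i+j-1$ and $i+j$. It is applied before crossings $(i,j+1)$ and $(i-1,j)$. Crossings whose order is left open act on disjoint factors, so the composite is well defined. It is invertible, and it is the identity if $kl=0$.

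Cutting the grid in two, in either direction, gives
$$c_{k,l+l'}=(1\otimes c_{k,l'})(c_{k,l}\otimes1),\qquad c_{k+k',l}=(c_{k,l}\otimes1)(1\otimes c_{k',l}).\tag{3}$$
These are the hexagon axioms on $\mathcal P$, and they hold for every $\sigma$. Conversely, they force any braiding with $c_{m,m}=\sigma$ to equal $(c_{k,l})$ on $\mathcal P$. This proves uniqueness, and the only remaining question is whether $(c_{k,l})$ is natural.

Say that $f\colon m^k\to m^l$ *slides* if
$$(f\otimes1)\,c_{1,k}=c_{1,l}\,(1\otimes f)\qquad\text{and}\qquad(1\otimes f)\,c_{k,1}=c_{l,1}\,(f\otimes1).$$
By (3), a morphism that slides past one strand slides past any number of strands. So naturality means that every $f$ slides. The sliding morphisms include the identities, and they are closed under composition, linear combination and, by (3), tensor product. By Lemma 3 it suffices to test the $p_a$, $\cup$ and $\cap$.

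We have $c_{1,2}=L$ and $c_{2,1}=M$. Thus all the $p_a$ slide exactly when $L$ and $M$ commute with all the $E_a$, that is, when they are diagonal. In that case $\cup$ and $\cap$ slide exactly when $L_{e,e}=M_{e,e}=1$.

The formulas for $c_{m,a}$ and $c_{a,m}$ are naturality with respect to the inclusion $a\to m^2$. ∎

## 4. Proof of Theorem 2

Suppose that $\sigma$ comes from a braiding, so that $L$ is diagonal. The $(a,b)$ entry of $DFD=FLF$ reads
$$\tau\,s(a)s(b)\,\chi(a,b)^{-1}=\tau^2\sum_{x\in G}L_{x,x}\,\chi(ab,x)^{-1}.$$
The right side depends only on the product $ab$. Comparing $(a,b)$ with $(ab,e)$ gives
$$s(a)s(b)\,\chi(a,b)^{-1}=s(ab)\,s(e).$$
With $\alpha=s(e)$ and $q=\alpha/s$, this is (1).

The matrix $M$ is obtained from $L$ by replacing $\chi$ with $\chi^{-1}$. So the same $q$ satisfies (1) with $\chi^{-1}$ in place of $\chi$. Therefore $\chi(a^2,b)=\chi(a,b)^2=1$ for all $a,b$, and nondegeneracy gives $a^2=e$.

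Conversely, let $G$ be an elementary abelian $2$-group. Then $\chi=\chi^{-1}$, so $F=F^{-1}$ and $L=M$. Let $q$ satisfy (1), let $\alpha$ be any unit, and put
$$s=\alpha/q,\qquad Q=\operatorname{diag}(q(a)),\qquad \gamma=\tau\sum_xq(x).$$
By (1) we have $q(e)=1$ and
$$(DFD)_{a,b}=\frac{\tau\alpha^2}{q(ab)},\qquad (FQF)_{a,b}=\tau^2\sum_xq(x)\chi(ab,x)=\tau^2\sum_x\frac{q(abx)}{q(ab)}=\frac{\tau\gamma}{q(ab)}.$$
Hence $\gamma L=\alpha^2Q$. In particular $\gamma L_{e,e}=\alpha^2$, so $\gamma$ is a unit and $L$ is diagonal. Moreover $L_{e,e}=1$ exactly when (2) holds, and then $L=M=Q$. Lemma 4 completes the proof. ∎

## 5. Proof of Theorem 1(1) and (2)

Theorem 2 gives the "only if" in part (1). Now let $G$ be an elementary abelian $2$-group with basis $g_1,\dots,g_n$. The hypothesis on $R$ implies that $1\ne-1$ and that $-1$ is a square. We count the pairs $(q,\alpha)$.

**The choices of $q$.** A solution of (1) is determined by the values $r_i=q(g_i)$, and these satisfy $r_i^2=\chi(g_i,g_i)=\pm1$. Conversely, for each of the $2^n$ such choices of the $r_i$, put
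$$q\Big(\prod_ig_i^{x_i}\Big)=\prod_ir_i^{\,x_i^2}\prod_{i<j}\chi(g_i,g_j)^{x_ix_j}\qquad(x_i\in\mathbb Z).$$
Since $r_i^4=1$ and $\chi^2=1$, the right side depends only on the $x_i$ modulo $2$. Expanding the exponents at $x+y$ gives (1).

**The choices of $\alpha$.** By (1), the map $a\mapsto q(a)^2$ is a character $G\to\{\pm1\}$. By nondegeneracy it equals $\chi(\,\cdot\,,w)$ for some $w\in G$. Orthogonality of characters gives
$$\gamma^2=\tau^2\sum_{a,b}q(a)q(ab)=\tau^2\sum_bq(b)\sum_a\chi(a,wb)=q(w).$$
Thus $\gamma^8=1$. If $n\ge1$, then $R$ contains a root of unity of order $16$. If $n=0$, then $\gamma=\pm1$. In both cases $\gamma$ has exactly two square roots $\alpha$ in $R$.

So there are exactly $2^{n+1}$ braidings. After fixing square roots, they are labelled by the independent signs
$$\delta_i=\frac{q(g_i)}{\sqrt{\chi(g_i,g_i)}},\qquad\epsilon=\frac{\alpha}{\sqrt{\tau\sum_aq(a)}} .$$
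Since $q(a)=c_{a,m}$ and $\alpha=s(e)$, these are exactly the invariants of [Si, §2.2].

**Inequivalence.** The scalar $s(a)$ is the eigenvalue of $c_{m,m}$ on the unique summand $a$ of $m\otimes m$. It is therefore unchanged by a linear monoidal autoequivalence fixing the simple objects. So equivalent braidings have the same $c_{m,m}$, and they are equal by Lemma 4. ∎

## 6. Proof of Theorem 1(3)

Fix the braiding attached to $(q,\alpha)$. Let $T_k\in\operatorname{Aut}(m^k)$ be the action of the full twist braid on $k$ strands, so that $T_0$ and $T_1$ are identities and $T_2=\sigma^2$. Turning $k+l$ strands through $2\pi$ turns each of the two bundles once and carries them once around each other. This is the standard braid identity (see [JS, §6])
$$T_{k+l}=c_{l,k}\,c_{k,l}\,(T_k\otimes T_l).$$
It shows that the families of automorphisms satisfying the balancing axiom on $\mathcal P$ are exactly
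$$\theta_{m^k}=t^k\,T_k,\qquad t\in R^\times.$$

Again only naturality is in question. The morphisms that commute with $\theta$ are closed under composition and linear combination. They are also closed under tensor product, by the balancing axiom and the naturality of $c$. By Lemma 3 it suffices to test the generators.

The map $\theta_{m^2}=t^2\sigma^2$ commutes with every $p_a$. Since $\theta_{m^0}=1$, naturality for $\cup$ and $\cap$ says that $t^2\alpha^2=1$. So there are exactly two twists, given by $\theta_m=\pm\alpha^{-1}$. ∎

## 7. Complements

The proof of Theorem 1 is complete. We record how the other known features of these braidings follow.

**Both twists are ribbon (tortile).** Each $a\in G$ is self-dual because $a^2=e$. The object $m$ is self-dual because both zigzag composites of $\cup$ and $\cap$ equal the unit $\tau$. A twist acts on each simple object by a scalar, so $\theta_{X^*}=(\theta_X)^*$.

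**The remaining coefficients.** Restricting $\theta_{m^2}$ to the summand $a$ gives $\theta_a=q(a)^{-2}=\chi(a,a)$. The associators of [TY] for $(a,m,b)$, $(m,a,b)$ and $(m,b,a)$ are $\chi(a,b)$, $1$ and $1$. The hexagon for $c_{a,m\otimes b}$, which we already know to hold, therefore gives $c_{a,b}=\chi(a,b)$.

So the invertible objects form a symmetric subcategory. By §5, all braiding coefficients are $16$th roots of unity, and $4$th roots if $G$ is trivial. This contains [Si, Corollary 1.3]. The proof also shows that a root of unity of order $16$ suffices in Theorem 1 for every $G$.

**Equivalences that move simple objects.** An arbitrary linear monoidal autoequivalence fixes $m$ and acts on $G$ by an automorphism $\varphi$. If it carries the braiding $(q,\alpha)$ to $(q',\alpha')$, the eigenvalue argument of §5 gives $\alpha'=\alpha$ and $q'\circ\varphi=q$.

Conversely, if these equalities hold, then $\varphi$ preserves $\chi$ by (1). Relabelling by $\varphi$ is then a monoidal autoequivalence, and it carries one braiding to the other by Lemma 4. This recovers [Ga, Corollary 4.10(c)]. Under this coarser equivalence there can be fewer than $2^{n+1}$ classes; see [Sc, GJS].

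## References

- [BS] J. Belletête and Y. Saint-Aubin, *Fusion and monodromy in the Temperley–Lieb category*, arXiv:1802.09203.
- [Br] E. H. Brown, Jr., *Generalizations of the Kervaire invariant*, Ann. of Math. 95 (1972), 368–383.
- [CT] S. Cao and D. Tubbenhauer, *The Tambara–Yamagami calculus and finite semigroups*, arXiv:2609.28957.
- [DR] A. Davydov and I. Runkel, *$\mathbb Z/2\mathbb Z$-extensions of Hopf algebra module categories by their base categories*, arXiv:1207.3611; summarised in arXiv:1301.1996.
- [Ga] C. Galindo, *Trivializing group actions on braided crossed tensor categories and graded braided tensor categories*, arXiv:2010.00847.
- [GJS] D. Green, Y. Jiang and S. Sanford, *Braidings for non-split Tambara–Yamagami categories over the reals*, arXiv:2412.21012.
- [JS] A. Joyal and R. Street, *Braided tensor categories*, Adv. Math. 102 (1993), 20–78.
- [Ka] L. H. Kauffman, *State models and the Jones polynomial*, Topology 26 (1987), 395–407.
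- [MPS] S. Morrison, E. Peters and N. Snyder, *Skein theory for the $D_{2n}$ planar algebras*, arXiv:0808.0764.
- [Sc] A. Schopieray, *Nondegenerate extensions of near-group braided fusion categories*, arXiv:2109.04011.
- [Si] J. Siehler, *Braided near-group categories*, arXiv:math/0011037.
- [TY] D. Tambara and S. Yamagami, *Tensor categories with fusion rules of self-duality for finite abelian groups*, J. Algebra 209 (1998), 692–707.
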